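\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Splines on generic three dimensional fans]
{Equivariant Chow cohomology and splines\\ of generic three dimensional fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $\Sigma$ be a three dimensional polyhedral fan with general rays, and $C^r(\Sigma)$ its module of splines of smoothness $r$. For $r=0$ this is the equivariant Chow cohomology of a toric threefold. We determine the Hilbert function of $C^r(\Sigma)$ in degree $k$, up to a bounded shift of $k/(r+1)$, by a tree packing formula over partitions of the maximal cones. It follows that the regularity of $C^r(\Sigma)$ is $(r+1)(\sqrt{2a}+O(1))$, where $a$ is an arboricity read off from the face poset. We also characterize the general fans for which $C^0(\Sigma)$ is free.
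\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Payne \cite{p}, the equivariant Chow cohomology of a toric variety $X_\Sigma$ is the ring $C^0(\Sigma)$ of continuous piecewise polynomials. When $\Sigma$ is simplicial, the face numbers determine its Hilbert function. For nonsimplicial $\Sigma$, Schenck \cite{s} realizes $C^0(\Sigma)$ as the top homology of a complex $\CC$, and shows that the lower homology varies with the position of the rays.

In dimension three, computing the Hilbert function is the case $r=0$ of the dimension problem for $C^r$ splines on a mesh of convex polygons. For triangulations, Alfeld--Schumaker \cite{as} and Hong \cite{h} show that the expected formula holds in degree at least $4r+1$ and $3r+2$ respectively, and Billera \cite{b} settles the generic $C^1$ case. For polygons, McDonald--Schenck \cite{ms} find the Hilbert polynomial and ask for the regularity, which governs the degree where that polynomial takes over. DiPasquale \cite{d2} bounds this degree by roughly $2n(r+1)$, where $n$ is the largest number of sides of a polygon. At the other extreme, a theorem of Whiteley \cite{w2}, conjectured by Sugihara, counts the piecewise linear functions when the vertices are generic. We know of no count for generic polygonal meshes in the degrees between these two results.

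We give such a count, accurate up to a bounded shift in degree. It shows that the size of the polygons is not the relevant invariant. The correction term comes from faces which share many common neighbors.

\subsection{Main results}
Throughout, $\Sigma\subseteq\R^3$ is a pure three dimensional fan which is either complete or the cone over a disk. We call its cones of dimension $3,2,1$ \emph{faces}, \emph{edges} and \emph{vertices}, and write $s=r+1$. A small perturbation of the rays does not change the face poset. We say $\Sigma$ is \emph{general} if its rays avoid a proper Zariski closed set, specified in \S2. Rational general fans are dense among the fans with a given face poset.

Let $f_3$ be the number of faces, $f_2^0$ the number of interior edges, and $d_u$ the valence of an interior vertex $u$. The expected dimension of $C^r(\Sigma)_k$ is
\[
E(k)=(f_3-f_2^0)\binom{k+2}{2}+f_2^0\binom{k+1-r}{2}
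+\sum_{u}\bigg[\binom{r+2}{2}+\sum_{j=1}^r(r+1+j-jd_u)_+\bigg].
\]
A face $B$ is a \emph{bridge} between faces $X$ and $Y$ if $B\cap X$ and $B\cap Y$ are edges with no common vertex. For a partition $\pi$ of the set of faces into $|\pi|$ blocks, let $b(\pi)$ be the number of faces which are a bridge between two members of one block. For real $M\ge0$ put
\[
\delta(M)=\max_\pi\big\{\,b(\pi)-M(f_3-|\pi|)\,\big\}.
\]
This function is nonnegative and nonincreasing, and depends only on the face poset.

\vskip .06in
\noindent{\bf Theorem 1} There is an absolute constant $c$ such that for all general $\Sigma$, all $r\ge 0$ and all $k\ge cs$,
\[
s^2\,\delta\Big(\tfrac12\big(\tfrac ks+2\big)^2\Big)\ \le\ \dim C^r(\Sigma)_k-E(k)\ \le\ s^2\,\delta\Big(\tfrac12\big(\tfrac ks-c\big)^2\Big).
\]

\noindent The \emph{arboricity} $a=a(\Sigma)$ is the least $M\ge 0$ with $\delta(M)=0$. It answers the question of McDonald--Schenck for each general fan, up to an error $O(r+1)$.

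\vskip .06in
\noindent{\bf Theorem 2} For general $\Sigma$, the formula $\dim C^r(\Sigma)_k=E(k)$ holds when $k\ge s(\sqrt{2a}+c)$ and fails when $8s\le k<s(\sqrt{2a}-2)$. With an absolute implied constant,
\[
\reg C^r(\Sigma)=(r+1)\big(\sqrt{2a}+O(1)\big).
\]

\noindent One always has $a\le n$, so for general fans $\sqrt{2n}$ replaces the factor $2n$ of \cite{d2}. If no two faces have more than $\lambda$ bridges between them, then $a\le3\lambda+2$. For bounded $\lambda$ the expected formula therefore holds from degree $O(r+1)$ on, as it does for triangulations, however large the polygons are.

\begin{exm}\label{exm:prism}
Let $\Sigma$ be the fan over the faces of a prism $Q\times[-1,1]$, where $Q$ is an $n$-gon around the origin with no parallel sides and $n\ge4$. Let $\Sigma'$ be a general perturbation. The $n$ lateral faces are bridges between the two bases, and $a=n$. We show in \S2 that for $k\ge3$,
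\begin{align*}
\dim C^0(\Sigma)_k&=E(k)+1+(n-k-1)_+,\\
\dim C^0(\Sigma')_k&=E(k)+\Big(n-\binom{k+2}{2}\Big)_+.
\end{align*}
The first function becomes polynomial near $k=n$ and the second near $k=\sqrt{2n}$. So Theorems 1 and 2 require generality.
\end{exm}

In \cite{s}, Schenck gives a sufficient condition for $C^0(\Sigma)$ to be free and asks whether shellability suffices; DiPasquale \cite{d1} shows that it does not. Using Whiteley's theorem, we obtain an exact criterion for general fans. Write $n_F$ for the number of edges of a face $F$, and $v(R)$ for the number of vertices lying on a set $R$ of faces.

\vskip .06in
\noindent{\bf Theorem 3} For general $\Sigma$, the module $C^0(\Sigma)$ is free iff $\sum_{F\in R}(n_F-3)\le v(R)-3$ for every nonempty set $R$ of faces.
\vskip .06in

Theorem 1 falls short of an exact formula. The proof gives $c=10^5$, which we have not tried to optimize, so Theorems 1 and 2 are asymptotic statements. They say nothing about special rays or about fans of higher dimension.

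Most of the work goes into the upper bound. We borrow from the theory of body and bar frameworks \cite{t,w1} the idea of splitting the constraints into forests and placing all constraints of one forest in the same position. Here the constraints cannot be moved independently, since edges share vertices and a bridge can itself be an end of many other bridges. To control these interactions we use the generalized coloring numbers of planar graphs \cite{ky,hoqrs}.

\section{Cycles and bridges}
Dimensions do not change under field extension, so we work over $S=\C[x,y,z]$ and regard vertices as points of $\p^2$. Write $\m_p$ for the ideal of a point $p$. If faces $F$ and $A$ share an edge $\tau$, let $l_\tau=l_{FA}$ be a linear form vanishing on it. For an interior vertex $u$ put $J_u=\langle l_\tau^s : u\in\tau\rangle$. The complex of \cite{ss,s} is
\[
\CC:\quad 0\longrightarrow\bigoplus_F S\stackrel{\partial_3}{\longrightarrow}\bigoplus_\tau S/\langle l_\tau^s\rangle\stackrel{\partial_2}{\longrightarrow}\bigoplus_u S/J_u\longrightarrow0,
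\]
with sums over faces, interior edges and interior vertices. An element of the middle term is a family $g_{FA}=-g_{AF}$, and $(\partial_3f)_{FA}=f_F-f_A$. It is a cycle if its sum around each interior vertex $u$ lies in $J_u$.

We have $H_3(\CC)=C^r(\Sigma)$. The module $H_1(\CC)$ is zero for a disk. For a complete fan it is $S/\sum J_u$, which vanishes above degree $3r$. The Hilbert function of an ideal generated by $s$th powers of distinct linear forms in two variables depends only on their number \cite{gs}, and gives the bracket in $E(k)$. Hence
\begin{equation}\label{euler}
\dim C^r(\Sigma)_k=E(k)+\dim H_2(\CC)_k\qquad(k>3r)
\end{equation}
whenever the edges at each interior vertex span distinct lines.

The complex makes sense for placements of the vertices in $\p^2$ which do not come from a fan. Call a placement \emph{admissible} if each interior edge has distinct endpoints and the edges at each interior vertex span distinct lines. Over the irreducible variety of admissible placements, each graded piece of $\CC$ is a complex of vector bundles, so $\dim H_2(\CC)_k$ is upper semicontinuous. By generic freeness there is a dense open set on which it is minimal for all $k$ at once. We call $\Sigma$ general if its vertices lie in this set and satisfy the following condition, which holds for any general set of points.
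\begin{itemize}
\item[$(*)$] No three of the points are collinear, and the lines through three different pairs of points are concurrent only if the three pairs have a member in common.
\end{itemize}

If $l,l'$ define distinct lines through $p$, then $I=\langle l^s,l'^s\rangle$ contains $\m_p^{2s-1}$, and $\dim(S/I)_k=s^2$ for $k\ge2s-2$. In these degrees, multiplication on $S/I$ by a form which does not vanish at $p$ is bijective. Using a product of $(2s-1)$st powers of linear forms gives:

\begin{lem}\label{bump}
Fix at most three points different from $p$. For $k\ge8s$, every class in $(S/I)_k$ has a representative vanishing to order $2s-1$ at those points.
\end{lem}

A form on a single edge which vanishes to order $2s-1$ at both endpoints is a cycle, because $\m_u^{2s-1}\subseteq J_u$.

\begin{prop}\label{lower}
If $\Sigma$ is general and $k\ge8s$, then for every partition $\pi$,
\[
\dim H_2(\CC)_k\ge s^2\,b(\pi)-\binom{k+2}{2}(f_3-|\pi|).
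\]
\end{prop}
\begin{proof}
For each face $B$ counted by $b(\pi)$, choose $X=X_B$ and $Y=Y_B$ in one block with $B$ a bridge between them. Let $I_B=\langle l_{BX}^s,l_{BY}^s\rangle$, supported at the point $p_B$. Define
\[
\Psi:(\ker\partial_2)_k\longrightarrow\bigoplus_B(S/I_B)_k,\qquad g\longmapsto(g_{BX}-g_{BY})_B.
\]
Apart from the component indexed by $B$, the edge $B\cap X$ can enter only the component indexed by $X$. By $(*)$, the point $p_B$ differs from the endpoints of this edge, and from $p_X$ when the edge does enter that component. So Lemma~\ref{bump} gives cycles supported on $B\cap X$ whose images fill the summand indexed by $B$, and $\Psi$ is onto.

On the other hand $\Psi\partial_3f=(f_Y-f_X)_B$. This vanishes when $f$ is constant on blocks, so $\Psi\partial_3$ has rank at most $(f_3-|\pi|)\dim S_k$.
\end{proof}

Since $\binom{k+2}2\le\frac12s^2(k/s+2)^2$, this proves the lower bound in Theorem 1, for all $k\ge 8s$.

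\begin{exm}
We verify Example~\ref{exm:prism}. Let $X,Y$ be the bases, $B_1,\dots,B_n$ the lateral faces, and $\tau_i=B_i\cap B_{i+1}$. For $r=0$ the map $\Psi$ attached to these $n$ bridges is onto when $k\ge2$. Thus $H_2(\CC)_k$ maps onto the cokernel of the evaluation map $S_k\to\C^n$ at the points $p_{B_i}$.

A class in the kernel is represented by a cycle which is zero on the edges of $X$ and $Y$. On $\tau_i$ such a cycle vanishes at both endpoints, so it is a multiple of $q_i=l_{B_iX}l_{B_iY}$. The forms $q_i$ and $q_{i+1}$ are proportional on $\tau_i$. Subtracting boundaries of multiples of $q_i$ on $B_i$, we see that these classes form a cyclic module $N$, generated in degree two and killed by every $l_{\tau_i}$.

For $\Sigma'$ the $l_{\tau_i}$ span $S_1$ and the $p_{B_i}$ are general points, which gives the second formula. For $\Sigma$ the $p_{B_i}$ are distinct points on the line $z=0$, and the $l_{\tau_i}$ span $\langle x,y\rangle$. The functional $\sum_i g_{B_iB_{i+1}}(0,0,1)$ kills boundaries but no $z$-power multiple of the generator of $N$. So $\dim N_k=1$, which gives the first formula.
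\end{exm}

\section{Ordering and coloring}
This section is purely combinatorial. Let $G$ be the planar graph whose nodes are the faces and the vertices of $\Sigma$, where a face is adjacent to its vertices and to the faces with which it shares an edge.

Van den Heuvel et al.\ \cite{hoqrs} prove that for each $\rho$, the nodes of a planar graph have a linear order with the following property: for every node $Y$, at most $5\rho$ nodes earlier than $Y$ are joined to $Y$ by a path of length at most $\rho$ whose inner nodes are all later than $Y$. Fix such an order on $G$ for $\rho=8$, and call these at most $40$ nodes \emph{reachable} from $Y$.

A face $F$ then has at most $40$ \emph{back edges}, meaning edges shared with earlier faces. It shares at most $80$ vertices with earlier faces: such a vertex is reachable from $F$ or lies on a reachable face, and two faces have at most two common vertices.

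\begin{defn}
A \emph{link} is a triple of faces $(X,Y,B)$ such that $X<Y<B$ and $B$ is a bridge between $X$ and $Y$. Its \emph{ends} are $X,Y$ and its \emph{head} is $Y$. Its \emph{edges} are $B\cap X$ and $B\cap Y$, and their four endpoints are its \emph{corners}. Distance from the link means distance from $B$ in $G\setminus\{X,Y\}$. The link is \emph{isolated} if every node within distance $7$ is later than $Y$ and is not a common vertex of $X$ and $Y$.
\end{defn}

The ends of an isolated link are the two earliest neighbors of its bridge. In particular, a face is the bridge of at most one isolated link.

\begin{lem}\label{few}
A face is the head of at most $c_1=25200$ nonisolated links.
\end{lem}
\begin{proof}
Fix the head $Y$. The other end $X$ is reachable from $Y$, so there are at most $40$ choices for it. If $(X,Y,B)$ is not isolated, take a node $U$ violating the definition, as close to the link as possible. Then $U$ is reachable from $Y$ or is a common vertex of $X$ and $Y$. This leaves at most $42$ choices for $U$.

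The paths $X,B,Y$, for the various bridges $B$ between $X$ and $Y$, cut the sphere into cyclically arranged regions. A path avoiding $X$ and $Y$ can pass from one region to the next only through the bridge between them. So at most $15$ of these bridges lie within distance $7$ of $U$ in $G\setminus\{X,Y\}$. Finally $40\cdot42\cdot15=25200$.
\end{proof}

\begin{lem}\label{apart}
Let $(X,Y,B)$ be an isolated link, and let $(X',Y',B')$ be a link with $Y'\le Y$ and $\{X',Y'\}\ne\{X,Y\}$. Then no corner of the second link is within distance $5$ of the first.
\end{lem}
\begin{proof}
Suppose $u$ is such a corner. The set $\{X',Y'\}\setminus\{X,Y\}$ is nonempty, and its members are earlier than $Y$. If $B'\notin\{X,Y\}$, the path through $u$ and $B'$ reaches one of them within distance $7$, a contradiction. Suppose $B'\in\{X,Y\}$, and let $Z\in\{X',Y'\}$ contain $u$. If $Z\notin\{X,Y\}$, then $Z$ is earlier than $Y$ and within distance $6$. If $Z\in\{X,Y\}$, then $u$ is a common vertex of $X$ and $Y$. Both contradict isolation.
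\end{proof}

\begin{cor}\label{two}
An edge belongs to at most one isolated link. A vertex lies on at most two edges of isolated links, and two such edges belong to different links with the same ends.
\end{cor}
\begin{proof}
By Lemma~\ref{apart}, all isolated links with a given corner $u$ have the same ends. Exactly one of these ends contains $u$. It has two edges at $u$, and each edge determines the bridge on its other side.
\end{proof}

For a face $F$, let $W_F$ consist of the vertices which $F$ shares with earlier faces, together with the corners of the nonisolated links with head $F$. Thus $|W_F|\le80+4c_1$. Note that the corners of any link with bridge $B$ lie in $W_B$. A set of vertices is \emph{critical} if it is some $W_F$, or if it is the set of endpoints of two interior edges with a common vertex.

\begin{prop}\label{color}
Let $M\ge0$ be an integer. One can mark at most $\delta(M)$ isolated links as \emph{discarded}, call the others \emph{retained}, and color all the isolated links, so that:
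\begin{enumerate}
\item the links of each color form a forest on the set of faces, each link joining its two ends;
\item each discarded link has a \emph{private} color, used by no other link, and each retained link has either a private color or one of $M$ \emph{shared} colors;
\item a face is the head of at most $c_2=1.7\cdot10^7$ retained links with private colors;
\item no face is an end of one link and the bridge of another link of the same color;
\item no two links of the same color have corners in the same critical set.
\end{enumerate}
\end{prop}
\begin{proof}
The isolated links form a multigraph on the faces. By the theorem of Tutte and Nash-Williams, in the form given by matroid union \cite[Chapter 51]{sch}, the largest union of $M$ forests in this multigraph has
\[
\min_\pi\big\{\#(\text{links joining different blocks of }\pi)+M(f_3-|\pi|)\big\}
\]
links. Distinct isolated links have distinct bridges, so at most $\delta(M)$ links are left over. Discard them, give them private colors, and give each forest a shared color.

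Now assign a new private color to each retained link $(X,Y,B)$ which has a corner in $W_X\cup W_Y$, or for which $X$ or $Y$ is the bridge of a link in the same forest. Then (1), (2) and (4) hold. For fixed $X$ and $Y$, Corollary~\ref{two} shows that at most $4(80+4c_1)+2$ links are recolored. There are at most $40$ choices of $X$ for each $Y$, which gives (3).

Suppose two links violate (5). Their color is shared, and by (1) their pairs of ends differ. Let $(X,Y,B)$ be one with the latest head, and $u$ a corner of it in the critical set. By Lemma~\ref{apart} it suffices to show that the whole critical set is within distance $5$ of this link.

First let the set consist of the endpoints of two adjacent interior edges. An interior edge with an endpoint within distance $3$ is not $X\cap Y$, by isolation. So it lies on a face other than $X$ and $Y$, and its second endpoint is at most two steps further away. Since $u$ has distance $1$, all three vertices have distance at most $5$.

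Now let the set be $W_F$. The link was not recolored, so $u\notin W_X\cup W_Y$, and therefore $F\notin\{X,Y\}$. Either $u$ is a vertex of $F$, or it is a corner of a link $(X'',F,B'')$. In the second case $u\in W_{B''}$, so $B''\notin\{X,Y\}$. In both cases $F$ has distance at most $3$, and so $F>Y$. Every link with head $F$ then has its bridge later than $Y$. Hence every vertex of $W_F$ is within two steps of $F$ in $G\setminus\{X,Y\}$.
\end{proof}

\section{Specialization and interpolation}
We need two facts about interpolation in the plane.

\begin{lem}\label{points}
Let $Z$ be the union of $N$ schemes $V(x_i^s,y_i^s)$, where the $x_i,y_i$ are general linear forms. Let $Z'$ be a union of $N'$ subschemes of $(2s-1)$-fold points, with arbitrary distinct supports outside $Z$. Then $Z\cup Z'$ imposes independent conditions in every degree at least $s(\sqrt{2N}+2+2N')$.
\end{lem}
\begin{proof}
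Put $m=\lceil\sqrt{2N}\rceil$, so $\binom{m+1}2\ge N$. For $Z$ it suffices by semicontinuity to treat the schemes $V((x-i)^s,(y-j)^s)$ in the affine plane, with $i,j\ge0$ and $i+j<m$. The polynomials
\[
(x-i)^\alpha(y-j)^\beta\prod_{0\le i'<i}(x-i')^s\prod_{0\le j'<j}(y-j')^s,\qquad0\le\alpha,\beta<s,
\]
restrict to a basis on the scheme at $(i,j)$. They vanish on the scheme at $(i',j')$ if $i'<i$ or $j'<j$. By triangularity, $Z$ imposes independent conditions in degree $(m+1)s$.

To add a point $p$ of $Z'$, first realize the prescribed jet at $p$, which is possible in degree at least $2s-2$. Then correct the values on the earlier scheme by a multiple of $l^{2s-1}$, where the line $l$ passes through $p$ and misses that scheme. This raises the degree by less than $2s$.
\end{proof}

\begin{lem}\label{glue}
Let $l_1,\dots,l_j$ define distinct lines, no three concurrent. Let $Q_1,\dots,Q_t$ be primary ideals of distinct points $p_i$, with $Q_i=\m_{p_i}^{2s-1}$ whenever $p_i$ is on one of the lines. Suppose $\bigcup V(Q_i)$ imposes independent conditions in degree $k-js$. Let $\phi_e,\psi_i\in S_k$ satisfy
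\[
\phi_e-\phi_{e'}\in\langle l_e^s,l_{e'}^s\rangle,\qquad\quad
\phi_e-\psi_i\in\langle l_e^s\rangle+Q_i\ \text{ if }l_e(p_i)=0.
\]
Then some $f\in S_k$ satisfies $f\equiv\phi_e$ mod $l_e^s$ and $f\equiv\psi_i$ mod $Q_i$ for all $e$ and $i$.
\end{lem}
\begin{proof}
Put $L_e=l_1^s\cdots l_e^s$, and suppose $\phi$ satisfies the conditions on the first $e-1$ lines. Then $\phi-\phi_e$ lies in $\langle l_{e'}^s,l_e^s\rangle$ for all $e'<e$. These ideals are the primary components of the complete intersection $\langle L_{e-1},l_e^s\rangle$. So subtracting a multiple of $L_{e-1}$ gives the condition on $l_e$ as well. By induction some $\phi$ works for all the lines.

Take $f=\phi+L_jh$. At most two of the lines pass through $p_i$, and in suitable coordinates the ideals involved there are monomial. Hence $\psi_i-\phi\in\langle L_j\rangle+Q_i$ locally at $p_i$. The remaining conditions are therefore met by prescribing $h\in S_{k-js}$ on each $V(Q_i)$.
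\end{proof}

Fix $M$ and a coloring as in Proposition~\ref{color}. Let $T$ be the variety of the following data:
\begin{itemize}
\item two lines $x_\gamma,y_\gamma$ for each color $\gamma$, all distinct;
\item a placement of the vertices such that, for each link $(X,Y,B)$ of color $\gamma$, the endpoints of $B\cap X$ lie on $x_\gamma$ and those of $B\cap Y$ lie on $y_\gamma$.
\end{itemize}
By Corollary~\ref{two} and Proposition~\ref{color}(1), each vertex is required to lie on at most two lines, and these are distinct. So $T$ is a bundle of products of projective spaces over the space of lines, and is irreducible. Write $p_\gamma=x_\gamma\cap y_\gamma$ and $I_\gamma=\langle x_\gamma^s,y_\gamma^s\rangle$.

The \emph{ideal} of a link $(X,Y,B)$ is $\langle l_{BX}^s,l_{BY}^s\rangle$, and its \emph{point} is the support of this ideal. On $T$, all links of color $\gamma$ have the same ideal $I_\gamma$. The next lemma shows that no single face sees any other coincidence.

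\begin{lem}\label{position}
At a general point of $T$ the placement is admissible, and the vertices in each critical set satisfy $(*)$. Moreover, for each face $F$ the following points are distinct:
\begin{enumerate}
\item the vertices which $F$ shares with earlier faces;
\item the points of the nonisolated links with head $F$;
\item the $p_\gamma$ for which $F$ is an end of a link of color $\gamma$.
\end{enumerate}
No point of type (2) or (3) lies on the line of a back edge of $F$.
\end{lem}
\begin{proof}
The conditions are open and $T$ is irreducible, so we may treat one critical set $W$ at a time. Start with the graph of interior edges having both endpoints in $W$, and equip it with a pair of disjoint edges for each color $\gamma$ as follows. If a link of color $\gamma$ has a corner in $W$, it is unique by Proposition~\ref{color}(5). Use its two edges, replacing each endpoint outside $W$ by a new auxiliary vertex. If there is no such link, use two edges on four new vertices. By Corollary~\ref{two}, different colors receive different edges.

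Place the vertices of this graph generally, and let $x_\gamma,y_\gamma$ be the lines of the pair of edges for $\gamma$. These lines are distinct, and each vertex of $W$ lies on the lines required of it. So this choice extends to a point of $T$, and $(*)$ holds for $W$ together with the auxiliary vertices. Since the endpoints of every interior edge lie in some $W_F$, this also gives admissibility.

For $W=W_F$, the points of types (2) and (3) are the crossings of different pairs of disjoint edges of the graph. By $(*)$ they are distinct from each other and from the vertices, and each lies on the lines of only its own two edges. An edge of a link is a back edge of $F$ only if $F$ is the bridge of that link. This is impossible for type (2), and is excluded for type (3) by Proposition~\ref{color}(4).
\end{proof}

\begin{thm}\label{upper}
If $\Sigma$ is general, $M\ge0$ is an integer, and $k\ge s(\sqrt{2M}+6\cdot10^4)$, then $\dim H_2(\CC)_k\le s^2\delta(M)$.
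\end{thm}
\begin{proof}
By semicontinuity it suffices to prove the bound at a general point of $T$. There Lemma~\ref{position} holds, and Lemma~\ref{points} applies to every subset of the schemes $V(I_\gamma)$.

Let $(X,Y,B)$ be a discarded link. Its corners lie in $W_B$, so its point is not a corner. By Lemma~\ref{bump} there is an $s^2$-dimensional space of forms of degree $k$ on the edge $B\cap X$ which vanish to order $2s-1$ at both endpoints and represent all classes modulo the ideal of the link. Let $D$ be the sum of these spaces. It consists of cycles, and $\dim D\le s^2\delta(M)$. We show that every cycle $g$ of degree $k$ lies in $\im\partial_3+D$.

\emph{Local solutions.} The faces at a vertex $u$ form a cycle or a path. As $\partial_2g=0$, there are forms $h^u_F\in S_k$, for the faces $F$ at $u$, such that on every interior edge at $u$,
\begin{equation}\label{local}
g_{FA}\equiv h^u_F-h^u_A\quad\text{mod }\ \langle l_{FA}^s\rangle+\m_u^{2s-1}.
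\end{equation}
The retained links of color $\gamma$ form a forest. So there are forms $h^\gamma_F\in S_k$ with
\begin{equation}\label{forest}
h^\gamma_Y-h^\gamma_X\equiv g_{BX}-g_{BY}\quad\text{mod }\ I_\gamma
\end{equation}
for each such link $(X,Y,B)$. Adding an element of $D$ to $g$ preserves \eqref{local}, and by Corollary~\ref{two} it also preserves \eqref{forest}.

\emph{The construction.} Run through the faces in increasing order. At $F$, choose $f_F\in S_k$ so that:
\begin{itemize}
\item[(a)] $f_F\equiv f_A+g_{FA}$ mod $l_{FA}^s$, for each back edge $F\cap A$;
\item[(b)] $f_F-h^u_F\equiv f_A-h^u_A$ mod $\m_u^{2s-1}$, for each vertex $u$ of $F$ whose earliest face $A$ is not $F$;
\item[(c)] $f_F+g_{BF}\equiv f_X+g_{BX}$ modulo the ideal of the link, for each nonisolated link $(X,F,B)$;
\item[(d)] $f_F-h^\gamma_F\equiv f_A-h^\gamma_A$ mod $I_\gamma$, whenever $F$ lies in a component of the forest of retained links of color $\gamma$ whose earliest face $A$ is not $F$.
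\end{itemize}
Then, for each discarded link $(X,F,B)$, change $g_{BX}$ by an element of $D$ so that the congruence in (c) holds for this link too. The faces $X$ and $F$ are the two earliest neighbors of $B$, so $g_{BX}$ has not appeared in any condition imposed so far.

Once $Y$ has been treated, every link $(X,Y,B)$ satisfies
\begin{equation}\label{link}
f_Y+g_{BY}\equiv f_X+g_{BX}\quad\text{mod }\ \langle l_{BX}^s,l_{BY}^s\rangle.
\end{equation}
For retained links this follows from (d) and \eqref{forest}, and for the others it was imposed directly. When all faces have been treated, (a) says that the modified $g$ is $\partial_3f$. It remains to show that each $f_F$ exists.

\emph{Existence of $f_F$.} We apply Lemma~\ref{glue}. By Lemma~\ref{position}, the lines in (a) are distinct with no three concurrent, and the points in (b), (c), (d) are distinct. The only incidences between these points and lines are those of a back edge with its own endpoints.

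Let $u$ be an endpoint of the back edge $F\cap A$, and let $\psi_u$ be the form prescribed for $f_F$ in (b). Condition (b) for $A$ and \eqref{local} give
\[
f_A+g_{FA}\equiv\psi_u\quad\text{mod }\ \langle l_{FA}^s\rangle+\m_u^{2s-1}.
\]
This is the required compatibility between lines and points. It also gives compatibility for two back edges meeting at $u$, since $\m_u^{2s-1}\subseteq\langle l_{FA}^s,l_{FA'}^s\rangle$. Two disjoint back edges are the edges of a link with bridge $F$, and their compatibility is \eqref{link}.

There are at most $40$ lines in (a), at most $80+c_1$ points in (b) and (c), and at most $M+c_2$ points in (d). By Lemmas~\ref{points} and \ref{glue}, $f_F$ exists provided
\[
k\ge s\Big(\sqrt{2(M+c_2)}+2+2(80+c_1)+40\Big).
\]
The right side is less than $s(\sqrt{2M}+6\cdot10^4)$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Take $c=10^5$ and $M=\lceil\frac12(k/s-c)^2\rceil$. Then $\sqrt{2M}\le k/s-c+2$, so Theorem~\ref{upper} applies. As $\delta$ is nonincreasing, \eqref{euler} gives the upper bound. The lower bound is Proposition~\ref{lower}.
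\end{proof}

\section{Regularity and freeness}
Theorem 1 can be restated with an additive error term, which tends to zero relative to $s^2f_3$ as $k/s$ grows.

\begin{cor}
For general $\Sigma$ and $k\ge2cs$, with an absolute implied constant,
\[
\dim C^r(\Sigma)_k=E(k)+s^2\,\delta\big(k^2/2s^2\big)+O\big(s^3f_3/k\big).
\]
\end{cor}
\begin{proof}
Let $M_1<M_2$ be the two arguments of $\delta$ in Theorem 1. A partition attaining $\delta(M_1)$ satisfies $M_1(f_3-|\pi|)\le b(\pi)\le f_3$. Therefore $\delta(M_1)-\delta(M_2)\le(M_2-M_1)f_3/M_1=O(sf_3/k)$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
The statements on the dimension follow from Theorem 1 and Proposition~\ref{lower}, since $\delta(M)=0$ iff $M\ge a$. In particular $H_2(\CC)$ has finite length, so if it is nonzero its regularity is its top degree.

The modules $S/\langle l_\tau^s\rangle$, $S/J_u$ and $H_1(\CC)$ have regularity at most $r$, $2r$ and $3r$. Hence $\reg\ker\partial_2\le3r+2$. The exact sequences
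\begin{equation}\label{ses}
\begin{gathered}
0\longrightarrow C^r(\Sigma)\longrightarrow S^{f_3}\longrightarrow\im\partial_3\longrightarrow0,\\
0\longrightarrow\im\partial_3\longrightarrow\ker\partial_2\longrightarrow H_2(\CC)\longrightarrow0
\end{gathered}
\end{equation}
now give
\begin{align*}
\reg C^r(\Sigma)&\le\max\{3r+3,\ \reg H_2(\CC)+2\},\\
\reg H_2(\CC)&\le\max\{3r+2,\ \reg C^r(\Sigma)-2\},
\end{align*}
and the estimate for the regularity follows.
\end{proof}

\begin{prop}
Let $n$ be the largest number of edges of a face, and $\lambda$ the largest number of bridges between two faces. Then $\lambda\le a\le\min\{n,\,3\lambda+2\}$.
\end{prop}
\begin{proof}
Partitions with a single nontrivial block, of size two, give $a\ge\lambda$. For the upper bound it suffices to count the bridges between members of one block $R$ with $|R|\ge2$. Each uses two edges of faces in $R$, so there are at most $n|R|/2\le n(|R|-1)$ of them. At most $2(|R|-1)$ of the bridges belong to $R$. Choosing two ends for each of the others gives a planar multigraph on $R$ with multiplicities at most $\lambda$, which has at most $3\lambda(|R|-1)$ edges.
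\end{proof}

Thus the rational equivariant Chow ring of a general complete toric threefold is generated, as a module over the polynomial ring, in degrees at most $\sqrt{6\lambda}+O(1)$.

\begin{proof}[Proof of Theorem 3]
Let $r=0$. As in \cite{ss}, the module $C^0(\Sigma)$ is free iff $H_2(\CC)=0$. Indeed, $\ker\partial_2$ has depth at least two, $H_2(\CC)$ has finite length, and by \eqref{ses} freeness means that $\im\partial_3$ has depth at least two.

We claim $H_2(\CC)$ is generated in degree one. The complex $\CC$ is a quotient of the relative cellular complex with coefficients in $S$. Let $P$ be the cokernel of $\bigoplus_\tau\langle l_\tau\rangle\to\bigoplus_u\m_u$, which is generated in degree one. For a disk, the long exact sequence gives $H_2(\CC)=P$. For a complete fan it identifies $H_2(\CC)$ with the kernel of the surjection $P\to\langle x,y,z\rangle$. In this case the quotient of $P$ by the submodule generated by $H_2(\CC)_1$ is generated by a copy of $S_1$. It satisfies the Koszul relation for each pair of linear forms vanishing at a vertex. These pairs span $\bigwedge^2S_1$, so the quotient is $\langle x,y,z\rangle$. This proves the claim.

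A piecewise linear function consists of linear forms $f_F$ and values $t_u$ at the ray generators, subject to one equation $f_F(u)=t_u$ for each incidence $u\in F$. The number of unknowns minus the number of equations is $E(1)$. So by \eqref{euler}, $H_2(\CC)_1=0$ iff the equations are independent. By Whiteley's theorem \cite{w2}, for generic vertices this holds iff every nonempty set $I$ of incidences, involving $v$ vertices and $f$ faces, satisfies $|I|\le v+3f-3$. Adding to $I$ an incidence of a face already involved does not decrease $|I|-v$. So it suffices to test the full set of incidences of each nonempty set $R$ of faces, and this is the stated inequality.
\end{proof}

For the fan of \cite[Example 1.1]{s}, three quadrilaterals around a triangle, the inequalities hold, so a general perturbation is free. For a general perturbation of the fan over the cube, the set of all faces gives $6>5$, so $C^0(\Sigma)$ is not free.

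\begin{que}
Is there an exact combinatorial formula for $\dim C^0(\Sigma)_k$ when $\Sigma$ is general? What is the least constant $c$ for which Theorem 1 holds?
\end{que}

\end{document}
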